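\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\nabla\times}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\stat}[2]{\vskip 0.2truecm\noindent{\bf #1.} {\it #2}\vskip 0.2truecm}
\newcommand{\prf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\vskip 0.2truecm}

\begin{document}

\title{Stable steady states are locally dense: there is no local necessary criterion of stability for a boundary-driven conducting fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sonnino, Tlidi and Evslin (arXiv:1209.0445) asserted that, outside the Onsager region, no variational principle expresses a necessary condition for the stability of a dissipative system with convection. They supported this by criticizing one proposed derivation. We prove a stronger statement for three-dimensional viscous, resistive, incompressible magnetohydrodynamics. Every steady state, however unstable, can be made exponentially stable by inserting finitely many small impermeable spheres with time-independent boundary conditions into an arbitrarily small ball. The decay rate can be prescribed, and outside the ball the state changes as little as we wish. No volume source and no external feedback is used. Consequently, a closed local condition that holds for all stable steady states holds for all unstable ones too. This applies to the variational conditions for integral functionals of any differential order, and equally to conditions that are not variational.
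\end{abstract}

\maketitle

\section{Introduction}

\noindent In Ref.~\cite{divita}, Di Vita proposed necessary criteria of stability for dissipative fluids and plasmas, according to which stable steady states extremize certain volume integrals. Sonnino, Tlidi and Evslin \cite{ste} objected that his starting inequalities are not those of the Glansdorff--Prigogine theory \cite{gp}. They stated that no such variational principle exists for convective systems outside the Onsager region.

However, an objection to one derivation does not exclude other functionals, and a further criterion has since been proposed \cite{divita2}. The classical negative results \cite{classical} ask whether the steady equations are the Euler--Lagrange equations of a functional of restricted form. They do not ask whether a functional can tell stable solutions from unstable ones. Recent work extends the evolution criterion to time-dependent boundary conditions \cite{hh} and identifies the Glansdorff--Prigogine stability condition with the energy method \cite{theofilis}, which is only sufficient. Here we settle the question of local necessary criteria for an isothermal conducting fluid.

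Consider, with any constants $\nu,\eta>0$,
\begin{equation}\label{mhd}
\begin{split}
&\partial_tu+\nabla\cdot(u\otimes u-B\otimes B)+\nabla p=\nu\nabla^2u+f,\qquad \nabla\cdot u=\nabla\cdot B=0,\\
&\partial_tB+\curl E=0,\qquad E=\eta\curl B-u\times B-\alpha B .
\end{split}
\end{equation}
A {\it vessel} is a bounded connected open set $\Omega\subset\mathbb R^3$ with smooth boundary. On its wall, $u$, $n\cdot B$ and $n\times E$ are prescribed and independent of time. Steady states $U=(u,B)$ are smooth up to the wall. The force $f(x)$ and the symmetric tensor $\alpha(x)$ serve only in intermediate steps. A steady state is {\it boundary-driven} if $f=0$ and $\alpha=0$.

Perturbations preserve the wall data and, in a multiply connected vessel, the conserved magnetic fluxes. For $\Gamma\ge0$, a steady state is {\it $\Gamma$-stable} if the linearized problem has no eigenvalue in $\Pi=\{\re\lambda\ge-\Gamma\}$. {\it Stable} means $0$-stable.

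\stat{Theorem}{Let $U$ be any boundary-driven steady state in $\Omega$, and let $\omega$ be any open ball with $\overline\omega\subset\Omega$. Let $\Gamma\ge0$, $N\in\mathbb N$ and $\delta>0$. One can remove from $\omega$ finitely many disjoint closed balls, with radii summing to less than $\delta$, so that the remaining vessel carries a boundary-driven, $\Gamma$-stable steady state $U'$ with
\[
\|U'-U\|_{C^N(\overline\Omega\setminus\omega)}<\delta .
\]
The new velocity is tangent to the inserted spheres and unchanged on $\partial\Omega$. The data $n\cdot B$ and $n\times E$ on $\partial\Omega$ are also unchanged, unless $B\equiv0$, in which case they can be taken arbitrarily small.}

The closest rigorous results stabilize a steady state by {\it feedback}: an external device measures the perturbation and applies time-dependent sources \cite{feedback}. They say nothing about stability under fixed boundary conditions. Passive stabilization by a small body or a steady force is known from experiments and first-order sensitivity analysis for particular flows \cite{passive}. Vakulenko used steady sources to prescribe the reduced dynamics of specially prepared convective systems \cite{vakulenko}. In the Theorem the flow is given and arbitrary.

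The idea is to build the controller out of the fluid. We borrow the $\alpha$-effect of helical flows \cite{alpha}, Herzenberg's idea of two elements that excite each other \cite{herzenberg}, the parity argument of linear control theory \cite{youla}, Tartar's oscillating test functions, and the scaling of small holes in Stokes flow \cite{allaire}.

Section~\ref{lin} prepares the state inside $\omega$. Section~\ref{ctrl} stabilizes it by a choice of $\alpha$. Section~\ref{force} replaces $\alpha$ by a force, and Section~\ref{wall} replaces the force by boundary conditions. The consequences for stability criteria are derived in Section~\ref{crit} and summarized in Section~\ref{cs}.

\section{The Linearized Balance Equations}\label{lin}

\noindent Let $V$ consist of the solenoidal pairs $z=(v,b)\in H^1$ with $v=0$ and $n\cdot b=0$ on the wall and with zero magnetic fluxes. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $L^2$ and $H^1$ norms, and set
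\begin{gather*}
a(z,z')=\nu(\nabla v,\nabla v')+\eta(\curl b,\curl b'),\qquad \DD z=({\rm sym}\nabla v,\ \curl b),\\
\NN(U)=(u\otimes u-B\otimes B,\ u\times B).
\end{gather*}
A perturbation obeys $\partial_tz=Az+\DD^*\NN(z)$, where
\begin{equation}\label{A}
\langle Az,z'\rangle=-a(z,z')+\bigl(\NN'(U)z+(0,\alpha b),\ \DD z'\bigr).
\end{equation}
Any $b'\in H^1$ may be used as a test field, because its part $L^2$-orthogonal to $V$ is curl-free.

We use the standard theory of this problem \cite{standard}. The form $a$ is coercive on $V$, and its operator has domain in $H^2$. The operator $A$ is sectorial with compact resolvent, so $\Pi$ contains finitely many eigenvalues. Since $\NN$ maps $H^{3/4}\subset L^4$ into $L^2$, a stable state is also nonlinearly exponentially stable against small perturbations. Finally, elliptic regularity turns an $H^1$-small steady correction into a $C^N$-small one away from the region where sources or walls were changed. It therefore suffices to estimate corrections in $H^1$.

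An {\it adjoint mode} $(\psi,\xi)$ is an eigenfunction of the transpose of $A$. With $J=\curl\xi$ and $S=\nabla\psi+\nabla\psi^T$, it satisfies
\begin{equation}\label{adj}
\lambda\psi-\nu\nabla^2\psi+\nabla\pi=Su+B\times J,\qquad
\lambda\xi+\eta\curl J+\nabla\pi'=-SB+J\times u+\alpha J,
\end{equation}
and $\psi=0$, $n\times J=0$ on the wall.

\stat{Lemma 1}{An eigenfunction that vanishes on an open set is zero. So is an adjoint mode with $\psi=J=0$ on an open set.}

\prf By Aronszajn's theorem \cite{aronszajn}, a smooth vector function with $|\nabla^2w|\le C(|w|+|\nabla w|)$ on a connected domain is zero if it vanishes on an open subset. This applies to $w=(v,b,p)$, where $p$ is the perturbed pressure, because $\nabla^2p=2\partial_iB_k\partial_kb_i-2\partial_iu_k\partial_kv_i$.

It also applies to $w=(\psi,\zeta,J)$ with $\zeta=\curl\psi$. Indeed $\nabla^2\psi=-\curl\zeta$, and in the curls of Eqs.~(\ref{adj}) second derivatives of $\psi$ occur on the right only through $u\cdot\nabla\zeta$ and $B\cdot\nabla\zeta$. Finally, $J\equiv0$ gives $\xi=0$ by coercivity.\eop

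\noindent{\it A seed field.} If $B\equiv0$, we first create a weak field. Allow three kinds of smooth data: a force supported in $\omega$, a solenoidal field $b_*$ added to $B$, and a gradient $-\nabla\phi_*$ added to $E$. The last two change the magnetic wall data. To first order they add $-\DD^*(0,\eta\curl b_*-u\times b_*+\nabla\phi_*)$ to $Az$.

Suppose that an adjoint mode with $\lambda=0$ annihilates all these data. Then $\psi=0$ in $\omega$. Extend $J$ by zero and $u$ smoothly to $\mathbb R^3$. The other two conditions give $\nabla\cdot J=0$ and $\eta\nabla^2J=-\curl(J\times u)$ in $\mathbb R^3$. Hence $J=0$ by elliptic regularity and Aronszajn's theorem, and the mode vanishes by Lemma 1.

Since $A$ is Fredholm, a finite-dimensional space of data therefore complements its range. Take one more $b_*$, with normal trace independent of those in that space. The implicit function theorem gives a curve of steady states through $U$, parametrized by the amplitude of this $b_*$. At nonzero amplitude, $n\cdot B\not\equiv0$. We may thus assume $B\not\equiv0$, at the price of a force supported in $\omega$.

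\vskip 0.2truecm
\noindent{\it A quiet zone.} Since $|\nabla^2B|\le C(|B|+|\nabla B|)$, there is $x_0\in\omega$ with $B(x_0)\neq0$. Choose axes with $B(x_0)=B_0\hat x_3$, and call this direction vertical. Near $x_0$ write $u=\curl\mathcal U$, $E=-\nabla\phi$ and $B-B(x_0)=\curl\mathcal B$ with $\mathcal B=O(|x-x_0|^2)$. Multiply $\mathcal U,\mathcal B,\phi,p$ by a rescaled cutoff that vanishes near $x_0$ and equals one outside a small ball. If the ball is small enough, the new $B$ has no zero in it. The defect $g=\eta\curl B-u\times B-E$ is supported in the ball and equals $\alpha B$ for
\[
\alpha=\frac{g\otimes B+B\otimes g}{|B|^2}-\frac{(g\cdot B)\,B\otimes B}{|B|^4}.
\]
Let $f$ be the defect of the momentum balance.

Near $x_0$ we now have $u=0$, $B=B_0\hat x_3$, $\alpha=0$ and $f=0$. Remove from this region two disjoint balls of radius less than $\delta/4$, whose centres $o_1,o_2$ are not on one vertical line. Call the new vessel $\Omega_0$. A {\it quiet zone} is a connected open set $Z\subset\omega\cap\Omega_0$ that contains a shell adjacent to each of the two spheres, and in which $u=0$, $B=B_0\hat x_3$ and $\alpha=0$. In $Z$, eigenfunctions and adjoint modes are real-analytic.

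\stat{Lemma 2}{If the horizontal part of $b$ vanishes in $Z$, the eigenfunction $(v,b)$ is zero. If the horizontal part of $J$ vanishes in $Z$, the adjoint mode is zero.}

\prf In the first case $\nabla\cdot b=0$ gives $\partial_3b_3=0$, and the induction equation gives $\partial_3v_1=\partial_3v_2=0$. Consider the open set swept out by short vertical segments leaving the upper cap of one sphere. The wall conditions give $b_3=v_1=v_2=0$ there. Then $\partial_3v_3=0$, so $v_3=0$ there too, and Lemma 1 applies.

In the second case $\partial_3J_3=0$ and $n\times J=0$ give $J=0$ on the same open set, hence in $Z$. The curl of the second of Eqs.~(\ref{adj}) then gives $\partial_3\zeta=0$. In the shell about $o_i$, the field $\zeta$ thus takes equal values at points that are mirror images in the equatorial plane. This is clear outside the vertical shadow of the sphere and extends by analyticity.

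On the sphere $\psi=0$, so $n\cdot\zeta=0$. Comparing mirror points gives $\zeta_3=0$ and $\zeta\cdot(x-o_i)=0$. These relations extend along vertical segments and then to all of $Z$. Since they hold for both centres, $\zeta=0$. So $\psi$ is curl-free, solenoidal and zero on a sphere. It is therefore harmonic with zero Cauchy data and vanishes in $Z$. Lemma 1 applies again.\eop

\section{Stabilization by a Mean-Field Tensor}\label{ctrl}

\stat{Proposition 1}{The steady state of Section~\ref{lin} can be made $\Gamma$-stable by adding to $\alpha$ a smooth symmetric tensor that is compactly supported in $Z$ and annihilates $B$.}

\noindent Such an addition does not change the steady state. We shall show that, if $\Pi$ contains eigenvalues, an addition supported in finitely many small disjoint balls lowers their total multiplicity. The rest of $Z$ is again a quiet zone, so the Proposition follows by induction. Throughout this section $\re\lambda>-\Gamma-1$.

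\vskip 0.2truecm
\noindent{\it The response function.} A {\it port} $P=(x,e)$ is a point of $Z$ together with a horizontal unit vector. Let $R_\lambda(P,P')$ be the value of $e\cdot b(x)$ when $(\lambda-A)z=\DD^*(0,e'\delta_{x'})$. We claim that
\begin{equation}\label{R}
R_\lambda(P,P')=(e'\times e)_3\,\partial_3G_\lambda(x-x')+e\cdot H_\lambda(x,x')e',
\end{equation}
where $G_\lambda$ is even in $x_3$ and $H_\lambda$ is smooth on $Z\times Z$. On compact subsets, the derivatives of $H_\lambda$ are bounded locally uniformly in $\lambda$ off the spectrum, and tend to zero as $\lambda\to\infty$.

To see this, solve the constant-coefficient equations of the zone by Fourier transformation. One finds $b=\curl(G_\lambda e')$ and $v=\curl(G'_\lambda e')$, with
\[
(\hat G_\lambda,\hat G'_\lambda)=\frac{(\lambda+\nu|k|^2,\ iB_0k_3)}{(\lambda+\nu|k|^2)(\lambda+\eta|k|^2)+B_0^2k_3^2}.
\]
We cut these symbols off smoothly where $|\lambda|+|k|^2$ is below a large constant. This removes the zeros of the denominator and causes a smooth error, absent for large $|\lambda|$. Each $k$-derivative gains a factor $(1+|\lambda|+|k|^2)^{-1/2}$. Away from the origin, the kernels and their derivatives therefore decay faster than any power of $|\lambda|$.

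Now insert inside the curls a cutoff supported in $Z$ and equal to one near the compact set considered. The residual is smooth and rapidly decreasing in $\lambda$. Remove it with $(\lambda-A)^{-1}$. Interior elliptic estimates lose only powers of $|\lambda|$, which proves the claim.

The first term of Eq.~(\ref{R}) is absent when $e=e'$. In particular $R_\lambda(P,P)$ is finite. Both it and $R_\lambda(P,P')$ with $x\ne x'$ are meromorphic in $\lambda$, real for real $\lambda$, and tend to zero at infinity.

We also need the singularity of $G_\lambda$. With $s=[(\lambda+\Gamma+2)/\eta]^{1/2}$,
\begin{equation}\label{G}
\partial_3G_\lambda(x)=-\frac{x_3\,(1+s|x|)\,e^{-s|x|}}{4\pi\eta|x|^3}+Y_\lambda(x).
\end{equation}
Here $Y_\lambda(x)$ is bounded uniformly in $x$ and $\lambda$, and $Y_\lambda(x)-Y_*(x)\to0$ as $x\to0$, uniformly for bounded $\lambda$. The function $Y_*$ is real, homogeneous of degree zero, continuous off the origin and odd in $x_3$.

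Indeed, put $\Lambda=1+|\lambda|$. The symbol $\hat G_\lambda-(\eta s^2+\eta|k|^2)^{-1}$ is $O((\Lambda+|k|^2)^{-2})$. For $|k|^2\ge\Lambda$ it equals $q(k)+O(\Lambda|k|^{-6})$, where
\[
q(k)=\frac{\Gamma+2}{\eta^2|k|^4}-\frac{B_0^2k_3^2}{\nu\eta^2|k|^6}.
\]
Let $Y_*$ be the inverse transform of the odd symbol $ik_3q$, which has degree $-3$. Smoothly removing the region $|k|^2\lesssim\Lambda$ subtracts from $Y_*$ a bounded continuous function of $\Lambda^{1/2}x$ that vanishes at zero. What remains of $\hat Y_\lambda$ is odd and uniformly bounded in $L^1$, with a common integrable majorant for bounded $\lambda$. This gives the stated properties.

\vskip 0.2truecm
\noindent{\it Point elements.} Take ports $P_i=(x_i,e_i)$ with distinct points, and real gains $g_i$. Add $\sum_ig_i\rho_i(x)\,e_i\otimes e_i$ to $\alpha$, where the $\rho_i\ge0$ are smooth, have unit integral and are supported in small disjoint balls about the $x_i$. This tensor annihilates $B$. The Birman--Schwinger operator $T_\lambda$ of the perturbation acts on $\bigoplus_iL^2(\rho_i\,dx)$ with kernel $g_iR_\lambda((x,e_i),(x',e_j))$. By Eq.~(\ref{R}) the kernel is smooth, so $T_\lambda$ is of trace class.

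The Weinstein--Aronszajn formula \cite{glmz} states that the algebraic multiplicity of any $\lambda$ changes by the order of $\Delta(\lambda)=\det(1-T_\lambda)$ at that point. Let $\varpi$ be the polynomial whose roots are the eigenvalues of $A$ in $\re\lambda>-\Gamma-1$, with multiplicity. Then $\varpi\Delta$ is holomorphic, and its zeros are the new eigenvalues.

We use the following counting principle twice. Suppose that holomorphic functions $\varpi\Delta_n$, multiplied by nonzero constants, converge locally uniformly off the spectrum of $A$ to a nonzero limit. Suppose also that they have no zeros in $\Pi$ outside a fixed disc. By the maximum principle they converge across the spectrum. By Hurwitz's theorem they eventually have no more zeros in $\Pi$ than the limit.

As the balls shrink, the Fredholm series gives
\begin{equation}\label{point}
\Delta(\lambda)\to\det\bigl[\delta_{ij}-g_iR_\lambda(P_i,P_j)\bigr].
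\end{equation}
Zeros with large $|\lambda|$ are excluded because the kernel tends uniformly to zero. It is thus enough to choose the ports and gains so that the determinant (\ref{point}) has more poles than zeros in $\Pi$.

\vskip 0.2truecm
\noindent{\it Resonators.} Fix finitely many ports $P_j=(x_j,e_j)$, real numbers $m_j$ and signs $\sigma_j$. Any two of these ports must either coincide or have different points. Write $e_j=(e'_j+e''_j)/\sqrt2$, with horizontal unit vectors satisfying $e'_j\times e''_j=\hat x_3$. For small $\varepsilon$, resonator $j$ consists of the two point elements
\[
(x_j+j\varepsilon^{1/4}\hat x_1,\ e'_j),\qquad (x_j+j\varepsilon^{1/4}\hat x_1-\sigma_j\varepsilon\hat x_3,\ e''_j).
\]
Both have the gain $4\pi\eta\varepsilon^2\sigma_j\tau_j$, where
\[
\tau_j=1+\frac{\varepsilon^2(m_j+c_0)}{2\eta},\qquad c_0=\Gamma+2+8\pi\eta^2Y_*(\hat x_3).
\]
Put $\gamma=-4\pi\eta\varepsilon^2\partial_3G_\lambda(\varepsilon\hat x_3)$. The linear system whose determinant is (\ref{point}) reads
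\begin{equation}\label{pair}
c'_j=\tau_j\gamma c''_j+4\pi\eta\varepsilon^2\sigma_j\tau_jX'_j,\qquad
c''_j=\tau_j\gamma c'_j+4\pi\eta\varepsilon^2\sigma_j\tau_jX''_j .
\end{equation}
The linear forms $X'_j,X''_j$ in the amplitudes $c',c''$ contain all the $H_\lambda$ terms, and the $G_\lambda$ terms between different resonators.

Two resonators with the same port have horizontal separation at least $\varepsilon^{1/4}$ and vertical separation at most $2\varepsilon$. By Eq.~(\ref{G}), their $G_\lambda$ coupling is uniformly bounded, and it tends to zero for bounded $\lambda$. Also by Eq.~(\ref{G}), $\gamma=\gamma_0(\varepsilon^2s^2)+O(\varepsilon^2)$ uniformly in $\lambda$, where
\[
\gamma_0(\mu)=(1+\sqrt\mu)\,e^{-\sqrt\mu}=\int_0^\infty e^{-\mu t}\,\frac{e^{-1/4t}}{4\sqrt\pi\,t^{5/2}}\,dt=1-\frac\mu2+O(|\mu|^{3/2}).
\]
This is the Laplace transform of a probability density. Hence $|1+\gamma_0|\ge c$ and $|1-\gamma_0|\ge c\min(1,|\mu|)$ for $\re\mu\ge0$, with $c>0$.

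With $c_j^\pm=(c'_j\pm c''_j)/\sqrt2$, and likewise $X_j^\pm$, Eqs.~(\ref{pair}) become
\[
(1\mp\tau_j\gamma)\,c_j^\pm=4\pi\eta\varepsilon^2\sigma_j\tau_jX_j^\pm .
\]
For large $|\lambda|$ the right sides are $O(\varepsilon^2\max|c_i^\pm|)$. The factors on the left have modulus at least $c\min(1,\varepsilon^2|s|^2)-C\varepsilon^2$. For small $\varepsilon$, the determinant therefore has no zeros in $\Pi$ outside a fixed disc.

For bounded $\lambda$ we have $1+\tau_j\gamma\to2$ and $1-\tau_j\gamma=\varepsilon^2(\lambda-m_j)/2\eta+o(\varepsilon^2)$. Divide the equations for $c_j^+$ by $\varepsilon^2/2\eta$. Up to a constant factor, the determinant then converges locally uniformly off the spectrum to
\begin{equation}\label{lim}
\Delta_0(\lambda)=\det\bigl[(\lambda-m_j)\delta_{ji}-\sigma_jh(P_j,P_i)\bigr],\qquad h=8\pi\eta^2R_\lambda .
\end{equation}
By the counting principle, it remains to give $\Delta_0$ more poles than zeros in $\Pi$.

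If all resonators have the same port $P$, then $\Delta_0$ equals
\begin{equation}\label{siso}
\prod_j(\lambda-m_j)\cdot(1-Kh),\qquad K(\lambda)=\sum_j\frac{\sigma_j}{\lambda-m_j},
\end{equation}
with $h=h(P,P)$. The next lemma adapts the parity argument of Ref.~\cite{youla}.

\stat{Lemma 3}{Let $h$ be meromorphic near $\Pi$ and real on the real axis. Suppose that it tends to zero at infinity in $\Pi$ and has a pole in $\Pi$. Then the $m_j$ and $\sigma_j$ can be chosen so that the function (\ref{siso}) has no zeros in $\Pi$ and has the same poles there as $h$.}

\prf Shift $\lambda$ so that $\Gamma=0$. Let $\mathbb A$ be the algebra of functions continuous on $\Pi\cup\{\infty\}$ and holomorphic inside. In the variable $w=(\lambda-1)/(\lambda+1)$ this is the disc algebra. Call a function real if it is real on the real axis.

Let $D=\prod(\lambda-\lambda_i)/(\lambda+1)$, over the poles of $h$ in $\Pi$ with multiplicity. Let $D_0=\prod(\lambda-m_j)/(\lambda+1)$ and $K_0=\sum\sigma_j/(\lambda-m_j)$, over the distinct real poles $m_j\ge0$ of odd order. Define real elements of $\mathbb A$ by
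\[
F_1=D_0D-(D_0K_0)(Dh),\qquad F_2=D_0Dh/(\lambda+1).
\]
Since $Dh$ does not vanish at $m_j$, we can choose $\sigma_j$ so that $F_1(m_j)>0$. At a zero of $Dh$ we have $F_1=D_0D\neq0$, and $D_0D\ge0$ on $[0,\infty]$. Thus $F_1$ is nonzero on the zero set $\mathcal Z$ of $F_2$, and positive at its real points, including $\infty$.

The set $\mathcal Z$ can accumulate only at $\infty$. In the $w$-plane, cover it by a finite, conjugation-symmetric family of disjoint closed discs, in each of which $F_1|_{\mathcal Z}$ is nearly constant. Runge's theorem gives a real polynomial $L(w)$ with $|F_1e^{-L}-1|<1$ on $\mathcal Z$.

The characters of the quotient of $\mathbb A$ by the closure of $F_2\mathbb A$ are the evaluations on $\mathcal Z$. The power series for $\log(F_1e^{-L})$ therefore converges in this quotient. Hence $F_1-e^{L'}$ lies in the closure of $F_2\mathbb A$ for some real $L'\in\mathbb A$. It follows that $F_1-F_3F_2$ is bounded away from zero for some real $F_3\in\mathbb A$. With $K_1=F_3/(\lambda+1)$, this function equals $D_0D\,[1-(K_0+K_1)h]$.

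It remains to approximate $K_1$ uniformly by finite sums of terms $\pm1/(\lambda+M)$ with $M>0$. The closure of these sums is an additive group. For every real $t$ it contains
\[
\lim_{n\to\infty}n\Bigl[\frac1{\lambda+M}-\frac1{\lambda+M+t/n}\Bigr]=\frac t{(\lambda+M)^2}.
\]
Integrating and differentiating in $M$, we see that it contains all real combinations of $(\lambda+1)^{-n}$, $n\ge1$. These are dense among the real elements of $\mathbb A$ that vanish at $\infty$.\eop

\noindent{\it Choice of the ports.} If $h(P,P)$ has a pole in $\Pi$ for some $P$, Lemma 3 completes the step. Suppose that it has none for any $P$, and let $\lambda_0\in\Pi$ be an eigenvalue. The leading Laurent coefficient of the resolvent at $\lambda_0$ contributes to $R_\lambda(P,P')$ the coefficient
\[
\sum_i\bigl(e\cdot b_i(x)\bigr)\bigl(e'\cdot J_i(x')\bigr),
\]
formed from linearly independent eigenfunctions and linearly independent adjoint modes. By Lemma 2 this analytic function of $(P,P')$ is not identically zero. The manifold of ports is connected. We can therefore choose $P,P'$ with $x\ne x'$ so that both $h(P,P')$ and $h(P',P)$ have a pole at $\lambda_0$.

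Place one resonator at $P'$, with $\sigma=1$ and $m=-M$, and all the others at $P$. For large $M$, the function $\lambda+M-h(P',P')$ has neither zeros nor poles in $\Pi$. By the Schur complement formula, $\Delta_0$ is this function times the expression (\ref{siso}), now with
\[
h=h(P,P)+\frac{h(P,P')\,h(P',P)}{\lambda+M-h(P',P')}.
\]
This $h$ has a pole at $\lambda_0$, so Lemma 3 applies. Proposition 1 is proved.

\section{From the Mean-Field Tensor to a Force}\label{force}

\stat{Proposition 2}{Let $U$ be a $\Gamma$-stable steady state in $\Omega_0$, with $f$ and $\alpha$ compactly supported in $\omega\cap\Omega_0$. There are $\Gamma$-stable steady states with the same wall data, with $\alpha=0$ and with a force compactly supported in $\omega\cap\Omega_0$, that are arbitrarily close to $U$ in $C^N(\overline\Omega\setminus\omega)$.}

\noindent{\it An approximate state.} Write $\alpha=\sum_{l=1}^6\alpha_l(x)\,k_l\otimes k_l/|k_l|^2$, with constant vectors $k_l$ of length $3^l$. No signed sum of three of these vectors vanishes, and a signed sum of two vanishes only trivially. Choose smooth fields $w_l,w'_l\perp k_l$, compactly supported in $\omega\cap\Omega_0$, with $w_l\times w'_l=\eta\alpha_lk_l$. For large $\kappa$, put $\theta_l=\kappa k_l\cdot x$ and
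\begin{align*}
u_\kappa&=u+\kappa^{-1/2}\,\curl\sum_l|k_l|^{-2}(w_l\sin\theta_l-w'_l\cos\theta_l)\times k_l\\
&=u+\kappa^{1/2}\sum_l(w_l\cos\theta_l+w'_l\sin\theta_l)+O(\kappa^{-1/2}).
\end{align*}
We correct $B$ so as to reduce the defect $\mathcal E=E+u_\kappa\times B_\kappa-\eta\curl B_\kappa$, modulo compactly supported gradients. For $B_\kappa=B$ it equals $(u_\kappa-u)\times B-\alpha B$.

A term $\kappa^\beta g(x)e^{i\kappa k\cdot x}$ with $k\neq0$ is removed by adding
\[
\frac{\kappa^{\beta-2}}{\eta|k|^2}\,\curl\bigl(ge^{i\kappa k\cdot x}\bigr)
\]
to $B_\kappa$. This leaves terms of order $\kappa^{\beta-1/2}$ with one more phase $\pm\theta_l$, terms of order $\kappa^{\beta-1}$ with the same phase, and smaller terms.

Remove first the terms of order $\kappa^{1/2}$. The leading correction is
\[
\kappa^{-1/2}\sum_l\frac{k_l\cdot B}{\eta|k_l|^2}\,(w'_l\cos\theta_l-w_l\sin\theta_l).
\]
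Its cross product with $u_\kappa$ contributes to $\mathcal E$ the mean $\sum_l(k_l\cdot B)\,w_l\times w'_l/\eta|k_l|^2=\alpha B$. All remaining terms of order one thus oscillate and can be removed. The terms of order $\kappa^{-1/2}$ carry one or three phases, so they can be removed as well.

We obtain $B_\kappa=B+O(\kappa^{-1/2})$ and $\mathcal E=O(\kappa^{-1})$, uniformly, with all changes in a fixed compact subset of $\omega\cap\Omega_0$. Define the new force as the defect of the momentum balance of $U_\kappa=(u_\kappa,B_\kappa)$. Let $A_\kappa$ be the operator (\ref{A}) for $U_\kappa$ with $\alpha=0$.

\stat{Lemma 4}{For large $\kappa$ and all $\lambda\in\Pi$, every solution $y\in V$ of $(\lambda-A_\kappa)y=\DD^*F$ satisfies $\|y\|+\kappa^{-1/2}\|y\|_1\le C\|F\|$. Hence $\|y\|_{L^4}\le C\kappa^{3/8}\|F\|$.}

\prf Testing with $y$ gives $\|y\|_1\le C(\kappa^{1/2}\|y\|+\|F\|)$. It suffices to show that $\|y\|=1$ and $\|F\|\le1$ force $\|F\|\ge c>0$. In that case the same test gives $\|y\|_1\le C\kappa^{1/2}$ and $|\lambda|\le C\kappa$. Write $y=(v,b)$, and let $\approx$ denote equality up to $O(\kappa^{-1/2})$.

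Let $\Phi=(\bar\lambda-A^*)^{-1}y$. Since $A$ is sectorial and has no spectrum in $\Pi$, $\|\Phi\|_{H^2}\le C$ uniformly in $\lambda$. We have $\NN'(U_\kappa)\approx\NN'(U)+W$, where
\[
W=\kappa^{1/2}\sum_l(W_l\cos\theta_l+W'_l\sin\theta_l),\qquad W_l=\NN'((w_l,0)),\quad W'_l=\NN'((w'_l,0)).
\]
Therefore
\begin{equation}\label{t1}
\langle(\lambda-A_\kappa)y,\Phi\rangle\approx1-(Wy,\DD\Phi)+((0,\alpha b),\DD\Phi).
\end{equation}
Let $T_l$ be the projection of both fields onto $k_l^\perp$, followed by $|k_l|^{-2}\,{\rm diag}(\nu^{-1},\eta^{-1})$. Put
\[
\Psi=\kappa^{-3/2}\sum_lT_l\,(W_l^T\cos\theta_l+W_l'^{\,T}\sin\theta_l)\,\DD\Phi .
\]
Then $\|\Psi\|$ and $\|\nabla\cdot\Psi\|$ are $O(\kappa^{-3/2})$, and $\|\Psi\|_1=O(\kappa^{-1/2})$. The bounded right inverse of the divergence on $H^1_0$ \cite{standard} makes the velocity part solenoidal. This correction is $O(\kappa^{-3/2})$ in $H^1$ and contributes $O(\kappa^{-1/2})$ to the weak equation. Thus $\langle(\lambda-A_\kappa)y,\Psi\rangle\approx a(y,\Psi)-(Wy,\DD\Psi)$.

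In $a(y,\Psi)$ the curls may be replaced by gradients, since $\Psi$ has compact support and $\nabla\cdot b=0$. Terms in which the derivative of $\Psi$ does not fall on a phase are $O(\kappa^{-1})$. In the others, integrate by parts once. The projections can then be dropped, because the longitudinal parts are gradients up to $O(\kappa^{-1/2})$ and $y$ is solenoidal. This gives $a(y,\Psi)\approx(Wy,\DD\Phi)$.

In $(Wy,\DD\Psi)$, the oscillating terms are $O(\kappa^{-1}\|y\|_1\|\Phi\|_{H^2})$, by one integration by parts. The leading mean part is
\[
\frac12\sum_l\bigl((W'_lM_lW_l-W_lM_lW'_l)y,\ \DD\Phi\bigr),\qquad M_l(S,e)=T_l(Sk_l,\ e\times k_l).
\]
Direct computation gives
\[
M_lW_ly=|k_l|^{-2}\bigl(w_l\,(k_l\cdot v)/\nu,\ -w_l\,(k_l\cdot b)/\eta\bigr),
\]
and similarly with primes. In the mean part the stresses cancel, and the electromotive terms add up to $\sum_l(k_l\cdot b)\,w_l\times w'_l/\eta|k_l|^2=\alpha b$. Hence
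\begin{equation}\label{t2}
\langle(\lambda-A_\kappa)y,\Psi\rangle\approx(Wy,\DD\Phi)-((0,\alpha b),\DD\Phi).
\end{equation}
Adding Eqs.~(\ref{t1}) and (\ref{t2}) yields $1\approx(F,\DD(\Phi+\Psi))$, so $\|F\|\ge c$. The $L^4$ bound follows from $\|y\|_{L^4}\le C\|y\|^{1/4}\|y\|_1^{3/4}$.\eop

\noindent{\it The exact state.} By Lemma 4 and the Fredholm alternative, $A_\kappa$ is invertible. The field $U_\kappa+y$ is steady if
\[
y=-A_\kappa^{-1}\DD^*F,\qquad F=(0,\mathcal E)+\NN(y).
\]
The quadratic term has norm at most $C\kappa^{3/4}\|F\|^2$. The map $F\mapsto(0,\mathcal E)+\NN(y)$ is therefore a contraction on an $L^2$ ball of radius $O(\kappa^{-1})$. Its fixed point gives $\|y\|_1=O(\kappa^{-1/2})$ and $\|y\|_{L^4}=O(\kappa^{-5/8})$.

An eigenfunction $z$ of the new state solves $(\lambda-A_\kappa)z=\DD^*\NN'(y)z$. If $\lambda\in\Pi$, Lemma 4 gives $\|z\|_{L^4}\le C\kappa^{-1/4}\|z\|_{L^4}$, so $z=0$ for large $\kappa$. Proposition 2 is proved.

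\section{From the Force to Boundary Conditions}\label{wall}

\noindent Fix a state $U$ given by Proposition 2, with force $f$. Cover the support of $f$ by $O(d^{-3})$ lattice cubes $Q_i$ of small side $d$ and centres $x_i$. Remove the balls of radius
\[
r=d^4
\]
about the $x_i$. Their radii sum to $O(d)$. Call the resulting vessel $\Omega_d$, and its space $V_d$. Let $A_d$ be the operator (\ref{A}) on $V_d$, with the coefficients of $U$. In $Q_i$ write $\rho=|x-x_i|$. Constants in this section do not depend on $d$.

We need three facts about $\Omega_d$. First, by scaling in the shells $r<\rho<2r$, there are uniformly bounded extension operators $H^1(\Omega_d)\to H^1(\Omega_0)$. In particular the embedding $H^1\subset L^4$ is uniform.

Second, a fixed smooth solenoidal field can be made to vanish near the spheres by a solenoidal change of $H^1$ norm $O((r/d^3)^{1/2})=O(d^{1/2})$. To do so, take near each $x_i$ a vector potential of size $O(\rho)$ and cut it off on the scale $r$.

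Third, for small $d$,
\begin{equation}\label{gaff}
\|\nabla b\|^2\le C\bigl(\|\curl b\|^2+\|b\|^2\bigr)\qquad{\rm on}\ V_d .
\end{equation}
To prove this, integrate by parts, using $n\cdot b=0$:
\[
\|\nabla b\|^2\le\|\curl b\|^2+\sum_it_i+C\int_{\partial\Omega_0}|b|^2,\qquad t_i=\frac1r\int_{\rho=r}|b|^2 .
\]
Let $t_i^0$ be the part of $t_i$ due to the mean of $b$ over the sphere. The tangential part of a constant vector carries $2/3$ of its mean square. Since $b$ is tangent, the Cauchy--Schwarz inequality gives $t_i^0\le\frac23t_i$.

Expand the Cartesian components of $b$ in spherical harmonics on the shell $r<\rho<d/2$. The degrees $\ge1$ have Dirichlet integral at least $(2-o(1))(t_i-t_i^0)$; the extremal profile has degree one and is a combination of $\rho$ and $\rho^{-2}$. If $I_i$ is the Dirichlet integral of degree zero, integration along the radius gives
\[
(t_i^0)^{1/2}\le I_i^{1/2}+C(r/d^3)^{1/2}\|b\|_{L^2(Q_i\cap\Omega_d)}.
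\]
Since $t_i^0+2(t_i-t_i^0)\ge\frac43t_i$, we get $\sum_it_i\le(\frac34+o(1))\|\nabla b\|^2+o(1)\|b\|^2$. The integral over $\partial\Omega_0$ is absorbed by the usual trace inequality. This proves Eq.~(\ref{gaff}).

\stat{Lemma 5}{For small $d$, all $\lambda\in\Pi$ and all $y\in V_d$, one has $\|y\|_1\le C\|(\lambda-A_d)y\|_{V_d'}$.}

\prf Otherwise there are $d\to0$, $\lambda_d\in\Pi$ and $y_d$ with $\|y_d\|_1=1$ and $\|(\lambda_d-A_d)y_d\|_{V'_d}\to0$. Test with $y_d$. The real part and Eq.~(\ref{gaff}) give $\|y_d\|\ge c>0$, and the full identity then bounds $\lambda_d$. Along a subsequence, $\lambda_d\to\lambda\in\Pi$, and the extensions of $y_d$ converge, weakly in $H^1$ and strongly in $L^2$, to some $y\ne0$. Since the volume of the holes tends to zero, $y\in V$.

Take a smooth test pair in $\Omega_0$. Modify its velocity by the second fact above. Project its magnetic part onto $V_d$. This does not change the pairing, and the result is bounded in $H^1$ by Eq.~(\ref{gaff}). In the limit we obtain $(\lambda-A)y=0$, which contradicts $\Gamma$-stability.\eop

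We now let the spheres exert the force. Put $F_i=\int_{Q_i}f=O(d^3)$. Let $\chi$ be a cutoff equal to one on $[0,1/4]$ and to zero on $[1/3,\infty)$. In $Q_i$ define
\begin{equation}\label{pump}
\ell=\frac1{8\pi\nu}\,\curl\Bigl[\chi\Bigl(\frac\rho d\Bigr)\Bigl(1-\frac{r^2}{\rho^2}\Bigr)\frac{F_i\times(x-x_i)}\rho\Bigr],
\end{equation}
and put $\ell=0$ elsewhere. Where $\chi=1$, this is the Stokeslet of strength $F_i$ plus a potential dipole. It is tangent to the sphere $\rho=r$.

Let $p_\ell$ be the Stokeslet pressure multiplied by $\chi$. In $\Omega_d$ we have $-\nu\nabla^2\ell+\nabla p_\ell=-f_d$, where $f_d$ is uniformly bounded and supported where $\chi$ varies. Integrating the corresponding distributional identity over the whole cube gives $\int_{Q_i}f_d=F_i$. Extend test velocities by zero into the holes. Poincar\'e's inequality in each cube then yields
\[
\|f_d-f\|_{V_d'}\le Cd .
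\]
Moreover $|\ell|\le Cd^3/\rho$, so $\|\ell\|_{L^4}^4\le Cd^{-3}d^{12}/r=Cd^5$.

Let $u+\tilde u$ be the modification of $u$ that vanishes near the new spheres, with $\|\tilde u\|_1\le Cd^{1/2}$. Put $z_0=(\tilde u+\ell,0)$, so that $\|z_0\|_{L^4}\le Cd^{1/2}$. For $y\in V_d$, the field $U'=U+z_0+y$ is a boundary-driven steady state in $\Omega_d$ if
\[
-A_dy=\DD^*\bigl[\NN'(U)z_0+\NN(z_0+y)\bigr]+(f_d-f+\nu\nabla^2\tilde u,\ 0).
\]
By Lemma 5 and the contraction principle, there is a solution with $\|y\|_1\le Cd^{1/2}$. It is smooth by elliptic regularity.

The linearization about $U'$ is $A_d+\DD^*\NN'(z_0+y)$. The added term has norm $O(d^{1/2})$ from $V_d$ to $V_d'$. By Lemma 5, $U'$ is $\Gamma$-stable for small $d$. Its velocity equals $\ell$ on the new spheres and vanishes on the two spheres of Section~\ref{lin}. The data on $\partial\Omega$ were changed only when a seed field was needed. Choosing in turn the seed small, $\kappa$ large and $d$ small makes the total change in $C^N(\overline\Omega\setminus\omega)$ less than $\delta$. The Theorem is proved.

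\section{Local Criteria of Stability}\label{crit}

\noindent Let $\mathcal K$ be the closure of a bounded open set. A {\it local criterion} is a set of fields on $\mathcal K$ that is closed in some $C^N(\mathcal K)$. For example, it may be given by any family of equalities and non-strict inequalities, pointwise or integral, that are continuous in this norm.

\stat{Corollary}{Suppose that a local criterion is satisfied by every stable boundary-driven steady state, in every vessel containing $\mathcal K$. Then it is satisfied by every boundary-driven steady state in such a vessel. The same holds if only impermeable vessels are considered.}

\prf Apply the Theorem with $\omega\subset\Omega\setminus\mathcal K$, and let $\delta\to0$.\eop

Now let $\mathcal I[U]=\int_\Omega\mathcal L(x,U,\nabla U,\dots,\nabla^NU)\,dV$, with any smooth density. The entropy production and the viscous and Ohmic powers are examples. Suppose that, in every vessel, every stable boundary-driven steady state is a local minimum of $\mathcal I$ under compactly supported solenoidal variations $z$. For each such $z$, the conditions
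\begin{equation}\label{var}
\delta\mathcal I[U](z)=0,\qquad \delta^2\mathcal I[U](z,z)\ge0
\end{equation}
form a local criterion. They therefore hold at every unstable boundary-driven steady state as well. Maxima and stationary points are treated in the same way.

Finitely many integral constraints of the same form do not alter this conclusion, at any state where their first variations are linearly independent. Choose compactly supported variations dual to the constraints, and include their supports in $\mathcal K$. The Lagrange multipliers, and the projection of $z$ onto the tangent space of the constraints, then depend continuously on $U|_{\mathcal K}$. The constrained version of Eq.~(\ref{var}) thus passes to the limit.

\section{Conclusions}\label{cs}

\noindent For a viscous, resistive, incompressible fluid with time-independent boundary conditions and no volume sources, we have shown the following.
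\begin{description}
\item {\it {\bf A.} Outside an arbitrarily small ball, every steady state is a smooth limit of exponentially stable steady states, with any prescribed decay rate.}
\item {\it {\bf B.} No local necessary criterion of stability, valid in all vessels, excludes even one steady state, whether or not it comes from a variational principle.}
\end{description}
For this model, statement {\bf B} proves the assertion of Ref.~\cite{ste} for functionals of every order and extends it to non-variational criteria. It does not conflict with sufficient conditions of stability, or with minimum principles for Stokes flow. The inserted spheres may drive the fluid strongly inside $\omega$, and we give no bound on their power or on the size of the basin of attraction.

The proof uses the electrical conductivity of the fluid, although the given state may have $B\equiv0$. It does not cover insulating, compressible or thermally coupled fluids. Nor does it concern criteria tied to one fixed vessel, or rules that compare distinct steady states with the same wall data.

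\end{document}
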